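\documentclass[10pt]{amsart}
\usepackage{tikz-cd}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fp}{\mathfrak{p}}
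\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Gys}{\mathrm{Gys}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Th}{\mathrm{Th}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[A short proof of logarithmic Poincar\'e duality]{A short proof of Poincar\'e duality in logarithmic motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Park's Poincar\'e duality theorem for smooth projective morphisms in logarithmic motivic homotopy theory.
It needs neither induction on the dimension nor the compatibility of Gysin morphisms with compositions.
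With Chow's lemma, the same argument covers smooth proper morphisms.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon X\to S$ be a smooth proper morphism.
In motivic homotopy theory, $f^*$ has a left adjoint $f_\sharp$ and a right adjoint $f_*$.
Poincar\'e duality says that they differ by a Thom twist: the natural transformation
\[
\fp_f\colon f_\sharp\to f_*\Sigma^{\Omega_f^1}
\]
defined by the Gysin morphism of the diagonal is an isomorphism.

\

For $\SH$, the projective case is due to Voevodsky, R\"ondigs, and Ayoub \cite[Scholie 1.4.2]{Ayo}, and the proper case to Cisinski-D\'eglise \cite[Theorem 2.4.50]{CD}.
These proofs use the localization property, which fails without $\A^1$-invariance.

\

For the $\infty$-category $\MS$ of non $\A^1$-invariant motivic spectra, Annala-Hoyois-Iwasa \cite[Theorem 1.1(i)]{AHI} proved the projective case using Tang's Gysin morphisms \cite{Tang}.
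The proper case is part of the recent six-functor formalisms of R.~Zhang \cite[Corollary 4.34]{RZ}, who starts from the projective case, and of B.~Zhang \cite[Theorem C]{BZ}, who reconstructs $\MS$ from framed correspondences.

\

For the $\infty$-category $\logSH$ of Binda-Park-{\O}stv{\ae}r \cite{logSH}, Park \cite[Theorem 8.2]{Par} proved the projective case along the lines of \cite{AHI}.
His theorem allows an fs log scheme as the base, and it holds for every theory $\sT$ satisfying the axioms recalled in \S \ref{gysin}.
Building on work of Chen \cite{Chen}, he later showed that $\MS(S)\simeq\logSH(S)$ for schemes $S$ \cite{ParMS}.
The aim of this paper is to give a direct proof of the following result.

\begin{thmalpha}[See Theorem \ref{main}]
\label{intro}
Let $f\colon X\to S$ be a strict smooth proper morphism of fs log schemes.
Then
\[
\fp_f\colon f_\sharp\to f_*\Sigma^{\Omega_f^1}\colon \sT(X)\to \sT(S)
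\]
is an isomorphism.
In particular, this holds for $\logSH$ and every smooth projective morphism of schemes.
\end{thmalpha}

For projective $f$, this is exactly \cite[Theorem 8.2]{Par}, with the same $\fp_f$.
The proper case costs one more paragraph.
For $\logSH$ over schemes, proper duality is also accessible by combining \cite{ParMS} with \cite{RZ} or \cite{BZ}.

\

The proofs in \cite{AHI} and \cite{Par} treat $\P^n$ by induction on $n$ and then pass to a smooth closed subscheme $X\subset \P^n$.
In \cite{Par}, both halves rest on the compatibility of Gysin morphisms with compositions.
This requires a double deformation space and the invariance and multiplicativity of Thom spaces, and the induction also requires evaluation morphisms for pairs and coherent cubes relating them.
See \cite[Proposition 3.5, \S\S 5--7]{Par}.
We use none of this, and we replace the two halves as follows.

\

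The first observation is that one need not construct a fundamental class of $X$.
It is enough to have some object $\cK\in\sT(X)$ and a class $1\to f_\sharp\cK$ whose image in local homology is \emph{Zariski locally a split monomorphism} (Proposition \ref{criterion}).
For $\P^n$, a single blow-up square provides such a class (Proposition \ref{Pn}).
Topologically, it is the fundamental class of the sphere $S^{2n+1}$, and the local splittings come from local sections of the Hopf bundle $S^{2n+1}\to \mathbb{CP}^n$.

\

The second observation is that the graph of $X\subset\P^n$ is a closed subscheme of $X\times\P^n$ that embeds into the base of the family $X\times \P^n\to\P^n$.
Locally on the base, such a subscheme has an \'etale neighborhood in common with a family of projective spaces.
Hence duality for coefficients on the graph follows by excision (Lemma \ref{support}), and pushing forward to $X$ gives duality for all coefficients (Lemma \ref{exchange}).
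The Gysin morphism of $X\subset \P^n$ never appears.
The subscheme may even be singular, which is why Chow's lemma yields the proper case.

\

Several ingredients are borrowed.
The setting and the constructions of \S \ref{gysin} are those of \cite[\S\S 2--4]{Par}. They are needed to define $\fp_f$, and we reprove what we use.
Proposition \ref{criterion} is a variant of the classical cap product argument; compare the unit-counit proofs of Hoyois \cite[\S 5.3]{Hoy} and Zavyalov \cite{Zav}.
The blow-up square in \S \ref{projective} is a familiar tool in $\MS$, see e.g.\ \cite{Hoy24}, and the admissible blow-up there is of the kind used in \cite[Proposition 5.1]{Par}.
Factoring through a graph is standard in coherent duality \cite[III.8]{RD}, comparing \'etale neighborhoods goes back to Morel-Voevodsky \cite[\S 3.2]{MV}, and Chow's lemma is used for the same purpose in \cite{CD}, together with localization.
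The only motivic results that we quote are the basic properties of $\logSH$ in Theorem \ref{BPO}, all of which are also used in \cite{Par}.

\subsection*{Notation and conventions}
Schemes and log schemes are qcqs, and log structures are Zariski.
An equality between morphisms in $\sT(S)$ is meant in the homotopy category.

\

\begin{tabular}{l|l}
$\lSch$ & category of fs log schemes
\\
$\ul{X}$ & underlying scheme of $X\in\lSch$
\\
$\Sm_S$ & category of smooth schemes over a scheme $S$
\\
$\lSm_S^\sat$ & category of saturated log smooth fs log schemes over $S$
\\
$\square$ & the log scheme $(\P^1,\infty)$
\\
$\ad'$ & counit of an adjunction
\end{tabular}

\section{Log Gysin morphisms for sections}
\label{gysin}

In this section, we recall the definition of $\fp_f$.
As in \cite[\S 2]{Par}, we fix a strict Nisnevich sheaf $\sT$ of presentably symmetric monoidal stable $\infty$-categories on $\lSch$ with the following properties.
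\begin{itemize}
\item Every $f^*$ has a right adjoint $f_*$.
If $f\colon X\to S$ is saturated log smooth, then $f^*$ has a left adjoint $f_\sharp$, which commutes with arbitrary base change and satisfies the projection formula.
We set $M_S(X):=f_\sharp 1$.
\item The functor $M_S$ inverts the dividing covers and the projections $X\times\square\to X$ in $\lSm_S^\sat$.
\item The Tate twist is invertible, and the twists and shifts of the objects $M_S(X)$ generate $\sT(S)$ under colimits.
\end{itemize}
The basic example is $\logSH^\sat$, which agrees with $\logSH$ on schemes.
We write $M_S(X/Y)$ for the cofiber of $M_S(Y)\to M_S(X)$.

Let $S$ be a scheme, and let $Z\to X$ be a closed immersion in $\Sm_S$.
Then $(X,Z)$ denotes $\Bl_ZX$ with the log structure given by the exceptional divisor.
The deformation space
\[
\rD_ZX:=\Bl_{Z\times 0}(X\times\square)-\Bl_{Z\times 0}(X\times 0)
\]
has fiber $X$ at $1$, and its fiber at $0$ is the normal bundle $\rN_ZX$.
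We obtain $(\rD_ZX,Z\times\square)$ by blowing up $Z\times\square$ and adding the exceptional divisor to the boundary.
For a vector bundle $\cE\to S$, we set $\Th(\cE):=M_S(\cE/(\cE,S))$ and $\Sigma^\cE:=\Th(\cE)\otimes(-)$.
If $S\in\lSch$ and $X$, $Z$, $\cE$ are strict over $S$, we define the same log schemes by pullback along $S\to\ul{S}$.

\begin{thm}[Binda-Park-{\O}stv{\ae}r]
\label{BPO}
Let $S$ be a scheme, let $Z\to X$ be a closed immersion in $\Sm_S$, and let $E\subset \Bl_ZX$ be the exceptional divisor.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The morphism $M_S(\Bl_ZX/E)\to M_S(X/Z)$ is an isomorphism.
\item Assume that $Z$ has positive codimension in a smooth divisor $D\subset X$.
Let $X'$ be $\Bl_ZX$ with the log structure given by $E$ and the strict transform of $D$.
Then $M_S(X')\to M_S(X,D)$ is an isomorphism.
\item The following morphisms are isomorphisms:
\[
M_S(X/(X,Z))\to M_S(\rD_ZX/(\rD_ZX,Z\times\square))\leftarrow M_S(\rN_ZX/(\rN_ZX,Z)).
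\]
\item We have $\Th(\A^n_S)\simeq M_S(\P^n/\P^{n-1})\simeq 1(n)[2n]$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Theorem 3.3.7]{logSH}, \cite[Theorem 7.2.10]{logDM}, \cite[Theorem 7.5.4]{logDM}, and \cite[Proposition 3.2.7]{logSH}, respectively.
They apply to $\sT$ because $M_S$ factors through $\logSH(S)$ by the universal property \cite[Proposition 3.3.2]{logSH}.
\end{proof}

By (4) and Zariski descent, $\Sigma^\cE$ is an equivalence for every vector bundle $\cE$.
Hence $\Sigma^\cE g_*\simeq g_*\Sigma^{g^*\cE}$ for every morphism $g$.

\begin{const}
Let $q\colon Y\to S$ be saturated log smooth, and let $\cF\in\sT(Y)$.
For a morphism $u\colon W\to Y$ in $\lSm_S^\sat$, we set
\[
M_S(W;\cF):=(qu)_\sharp u^*\cF.
\]
This object corepresents $\Hom(u^*\cF,u^*q^*(-))$, so it is covariant in $W$.
We write $M_S(W/W';\cF)$ for the resulting cofibers.
The axioms give the following isomorphisms, all natural in $W$:
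\begin{align}
\label{bc}
g^*M_S(W;\cF)&\simeq M_{S'}(W\times_SS';\cF)&&\text{for }g\colon S'\to S,
\\
\label{pf}
M_S(W;\cF)\otimes\cG&\simeq M_S(W;\cF\otimes q^*\cG)&&\text{for }\cG\in\sT(S),
\\
\label{down}
g_\sharp M_S(W;\cF)&\simeq M_{T}(W;\cF)&&\text{for }g\colon S\to T\text{ in }\lSm_T^\sat,
\\
\label{up}
M_S(W;g_\sharp\cG)&\simeq M_S(W\times_YV;\cG)&&\text{for }g\colon V\to Y\text{ in }\lSm_Y^\sat.
\end{align}
Here and below, we omit evident pullbacks of the coefficients.
\end{const}

The next statement is a case of \cite[Theorem 4.2]{Par}, and the argument is taken from there.

\begin{prop}
\label{deform}
Let $Y\to S$ be a strict smooth separated morphism with a section $s$, and set $\rD:=\rD_sY$ and $\rN_s:=\rN_sY$.
For every $\cF\in\sT(Y)$, the morphisms
\begin{equation}
\label{zigzag}
M_S(Y/(Y,s);\cF)\to M_S(\rD/(\rD,s\times\square);\cF)\leftarrow M_S(\rN_s/(\rN_s,S);\cF)
\end{equation}
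are isomorphisms.
\end{prop}
\begin{proof}
All three terms commute with colimits and twists, so we may assume $\cF=M_Y(V)$ with $V\in\lSm_Y^\sat$.
By \eqref{up}, taking these coefficients amounts to pulling back the three pairs along $V\to Y$.
If $V\to Y$ is strict, then everything is pulled back from $\ul{S}$, and Theorem \ref{BPO}(3) for $V\times_YS\to V$ applies.
In general, by Zariski descent and \eqref{down}, it suffices to find, near each point $v\in V$, a strict smooth $Y$-morphism $V\to Y':=Y\times_SS'$ with $S'\in\lSm_S^\sat$.

Let $t\in S$ be the image of $v$.
The homomorphism $\theta\colon P:=\overline{\cM}_{S,t}\to Q:=\overline{\cM}_{V,v}$ is local and saturated, so $\theta^\gp$ is injective with torsion free cokernel \cite[Theorem I.4.8.14]{Ogu}.
Hence a splitting $P^\gp\to\cM_{S,t}^\gp$ extends to a splitting $Q^\gp\to\cM_{V,v}^\gp$, and $\theta$ is a chart on Zariski neighborhoods of $v$ and $t$.
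On these neighborhoods, take $S':=S\times_{\A_P}\A_Q$, which is saturated log smooth over $S$.
Then $V\to Y'$ is strict.
The map
\[
k(v)\otimes\coker\theta^\gp\simeq k(v)\otimes\Omega^1_{Y'/Y}\to k(v)\otimes\Omega^1_{V/Y}
\]
is injective since the residue map is a retraction.
Therefore $V\to Y'$ is smooth near $v$ by the differential criterion \cite[Proposition 3.12]{Kat}.
\end{proof}

\begin{const}
\label{Gys}
By \eqref{pf}, the last term of \eqref{zigzag} is $\Sigma^{\rN_s}s^*\cF$.
We obtain a cofiber sequence
\begin{equation}
\label{cofiber}
M_S((Y,s);\cF)\to M_S(Y;\cF)\xrightarrow{\Gys_s}\Sigma^{\rN_s}s^*\cF,
\end{equation}
natural in $\cF$.
The diagram \eqref{zigzag}, and hence $\Gys_s$, is compatible with
\begin{enumerate}[(i)]
\item base change in $S$, by \eqref{bc};
\item tensoring with objects of $\sT(S)$, by \eqref{pf};
\item the morphism $M_S(Y';\cF)\to M_S(Y;\cF)$ induced by a separated strict \'etale $Y'\to Y$ with $Y'\times_YS\simeq S$, since the three pairs for $Y'$ are the pullbacks of those for $Y$.
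\end{enumerate}
\end{const}

\begin{const}
Let $f\colon X\to S$ be strict smooth and separated.
Regard $X\times_SX$ as a log scheme over $X$ via the second projection $p_2$, with the diagonal section $a$, and set $\Sigma^{\Omega_f^1}:=\Sigma^{\rN_a}$.
For $\cF\in\sT(X)$, we define
\[
\epsilon_f(\cF)\colon f^*f_\sharp\cF\simeq M_X(X\times_SX;p_1^*\cF)\xrightarrow{\Gys_a}\Sigma^{\Omega_f^1}\cF,
\]
and we let $\fp_f(\cF)\colon f_\sharp\cF\to f_*\Sigma^{\Omega_f^1}\cF$ be its adjoint.
A morphism $k\colon T\to X$ is the same as a section of $X\times_ST\to T$, and Construction \ref{Gys}(i) gives
\begin{equation}
\label{point}
k^*\epsilon_f(\cF)=\Gys_k\colon M_T(X\times_ST;\cF)\to k^*\Sigma^{\Omega_f^1}\cF.
\end{equation}
In particular, $\epsilon_f$ commutes with base change in $S$, and $\fp_f$ commutes with restriction to open subschemes of $S$.
\end{const}

\begin{rmk}
In \cite[\S 6]{Par}, $\fp_f$ is defined as the composite
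\[
f_\sharp\simeq f_\sharp p_{1*}a_*\xrightarrow{\Ex}f_*p_{2\sharp}a_*\xrightarrow{\Gys_a}f_*\Sigma^{\Omega_f^1}a^*a_*\xrightarrow{\ad'}f_*\Sigma^{\Omega_f^1}.
\]
Its adjoint is $p_{2\sharp}p_1^*\to p_{2\sharp}a_*\to\Sigma^{\Omega_f^1}a^*a_*\to\Sigma^{\Omega_f^1}$, where $p_1^*\to a_*$ is adjoint to $a^*p_1^*\simeq\id$.
By the naturality of $\Gys_a$, this is $\epsilon_f$.
Hence the two definitions agree.
\end{rmk}

\section{A criterion for duality}

In this section, we reduce Poincar\'e duality to the construction of one homology class.

\begin{prop}
\label{criterion}
Let $f\colon X\to S$ be strict smooth and separated.
Assume that there exist $\cK\in\sT(X)$ and $\eta\colon 1\to f_\sharp\cK$ such that
\[
\lambda:=\epsilon_f(\cK)\circ f^*\eta\colon 1\to\Sigma^{\Omega_f^1}\cK
\]
has a retraction Zariski locally on $X$.
Then $\fp_f$ is an isomorphism.
\end{prop}
\begin{proof}
We write $\Omega:=\Omega_f^1$.
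By Zariski descent, every object of $\sT(X)$ is a finite limit of objects $\cF=j_*\cF'$, where $j$ is an open immersion such that $j^*\lambda$ has a retraction $\rho$.
It suffices to treat such an $\cF$.
Then $\cF\otimes\lambda$ has a retraction, namely the adjoint of $\ad'\otimes\rho\colon j^*\cF\otimes j^*\Sigma^\Omega\cK\to\cF'$.

Set $\cG:=\Sigma^\Omega\cF$, and consider the cap product with $\eta$,
\[
c\colon f_*\cG\xrightarrow{\id\otimes\eta}f_*\cG\otimes f_\sharp\cK\simeq f_\sharp(f^*f_*\cG\otimes\cK)\xrightarrow{\ad'}f_\sharp(\cG\otimes\cK).
\]

Step 1. \emph{$\fp_f(\cF)$ has a section.}
By Construction \ref{Gys}(ii), we have $\epsilon_f(f^*f_*\cG\otimes\cK)=f^*f_*\cG\otimes\epsilon_f(\cK)$.
The naturality of $\epsilon_f$ then gives
\[
\epsilon_f(\cG\otimes\cK)\circ f^*c=\ad'\otimes\lambda\colon f^*f_*\cG\to\cG\otimes\Sigma^\Omega\cK,
\]
that is, $\fp_f(\cG\otimes\cK)\circ c=f_*(\cG\otimes\lambda)$.
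The morphism $\cG\otimes\lambda$ has a retraction.
Since $\Sigma^\Omega$ is an equivalence, we can write it as $\Sigma^\Omega r$ with $r\colon\cG\otimes\cK\to\cF$.
Then
\[
\fp_f(\cF)\circ f_\sharp r\circ c=f_*\Sigma^\Omega r\circ\fp_f(\cG\otimes\cK)\circ c=\id.
\]

Step 2. \emph{$\fp_f(\cF)$ has a retraction.}
Consider the two morphisms
\begin{gather*}
\beta_1\colon f_\sharp\cF\otimes f_\sharp\cK\simeq f_\sharp(f^*f_\sharp\cF\otimes\cK)\xrightarrow{\epsilon_f(\cF)}f_\sharp(\Sigma^\Omega\cF\otimes\cK),
\\
\beta_2\colon f_\sharp\cF\otimes f_\sharp\cK\simeq f_\sharp(\cF\otimes f^*f_\sharp\cK)\xrightarrow{\epsilon_f(\cK)}f_\sharp(\cF\otimes\Sigma^\Omega\cK).
\end{gather*}
The definitions of $c$ and $\lambda$ give
\[
\beta_1\circ(\id\otimes\eta)=c\circ\fp_f(\cF),
\qquad
\beta_2\circ(\id\otimes\eta)=f_\sharp(\cF\otimes\lambda).
\]
By \eqref{cofiber}, \eqref{pf}, and \eqref{down}, $\beta_1$ is a cofiber of
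\[
M_S((X\times_SX,a);p_1^*\cF\otimes p_2^*\cK)\to M_S(X\times_SX;p_1^*\cF\otimes p_2^*\cK)\simeq f_\sharp\cF\otimes f_\sharp\cK,
\]
where the isomorphism is adjoint to the exterior product of the units $\cF\to f^*f_\sharp\cF$ and $\cK\to f^*f_\sharp\cK$.
Both this isomorphism and the log scheme $(X\times_SX,a)$ are symmetric in the two factors, so $\beta_2$ is a cofiber of the same morphism.
Hence $\beta_1=\sigma\beta_2$ for some isomorphism $\sigma$.
It follows that $c\circ\fp_f(\cF)=\sigma\circ f_\sharp(\cF\otimes\lambda)$, and the right-hand side has a retraction.
\end{proof}

\section{Projective spaces}
\label{projective}

In this section, we verify the criterion for $\P^n$, using the projection of $\P^{n+1}$ from a point.

\begin{prop}
\label{Pn}
Let $S\in\lSch$, and let $p\colon\P^n_S\to S$ be the projection.
Then $\fp_p$ is an isomorphism.
\end{prop}
\begin{proof}
All projective and affine spaces are taken over $S$.

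Step 1. \emph{Construction of the class.}
Let $o$ be the origin of $\A^{n+1}\subset\P^{n+1}$, and let $H$ be the hyperplane at infinity.
Set $B:=\Bl_o\P^{n+1}$ and $A:=E\amalg H\subset B$, where $E$ is the exceptional divisor.
The projection from $o$ is a $\P^1$-bundle $\pi\colon B\to\P^n$, and $E$ and $H$ are disjoint sections of it.
We set
\[
\cK:=M_{\P^n}(B/A),\qquad\cL:=M_S(\P^{n+1}/H).
\]
Theorem \ref{BPO}(1) yields a morphism
\[
\eta\colon\cL\to M_S(\P^{n+1}/(o\amalg H))\xleftarrow{\simeq}M_S(B/A)=p_\sharp\cK,
\]
which is compatible with base change in $S$.
By Theorem \ref{BPO}(4), $\cL$ is invertible.
We apply Proposition \ref{criterion} to $\cK\otimes p^*\cL^{-1}$ and $\eta\otimes\cL^{-1}$.
In view of Construction \ref{Gys}(ii), it suffices to show that $\epsilon_p(\cK)\circ p^*\eta$ has a retraction on each standard chart $U\subset\P^n$.

The inclusion of $U$ lifts to $\A^{n+1}-o$.
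Using \eqref{point} and taking $U$ as the new base, we reduce to the following claim:
if $v$ is a section of $\A^{n+1}-o=B-A$ over $S$ and $x:=\pi v$, then
\[
\cL\xrightarrow{\eta}M_S(\P^n;\cK)\xrightarrow{\Gys_x}\Sigma^{\rN_x}x^*\cK
\]
has a retraction.
These morphisms are pulled back from $\ul{S}$, so we may assume that $S$ is a scheme.

Step 2. \emph{Collapsing at $v$.}
Set $W:=(\P^{n+1},v)$.
Since $v$ is disjoint from $o\amalg H$, the morphism $A\to\P^{n+1}$ lifts uniquely to $W$, and we obtain
\[
\rho\colon M_S(B/A)\to M_S(\P^{n+1}/W).
\]
The composite $\rho\eta$ is the canonical morphism $M_S(\P^{n+1}/H)\to M_S(\P^{n+1}/W)$.
The projection from $v$ is a Zariski locally trivial $\square$-bundle $W\to H$, and the inclusion $H\to W$ is a section of it.
Hence $M_S(H)\simeq M_S(W)$, so $\rho\eta$ is an isomorphism.
It remains to factor $\rho$ through $\Gys_x$.

Step 3. \emph{The factorization.}
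Let $A'\subset B'$ be the pullback of $A\subset B$ along $(\P^n,x)\to\P^n$.
By \eqref{cofiber} and \eqref{up}, $\Gys_x$ is a cofiber of $M_S(B'/A')\to M_S(B/A)$.
Thus we need to show that
\begin{equation}
\label{null}
M_S(B'/A')\to M_S(\P^{n+1}/W)
\end{equation}
is zero.

Let $F$ be the exceptional divisor of $\Bl_x\P^n$.
The boundary of $B'$ is the smooth divisor $\pi^{-1}(x)\times_SF$.
The scheme-theoretic preimage of $v$ in $B'$ is $v\times_SF$.
It is a smooth divisor in the boundary, and it is disjoint from $A'$.
Let $B''\to B'$ be the blow-up along it, with the log structure in Theorem \ref{BPO}(2).
Then $A'$ lifts to $B''$, and $M_S(B''/A')\to M_S(B'/A')$ is an isomorphism by that theorem.

The preimage of $v$ in $B''$ is the new exceptional divisor, which is part of the boundary.
Hence $B''\to\P^{n+1}$ lifts to $W$, and this lift extends the unique lift on $A'$.
Therefore \eqref{null} factors through $M_S(W/W)=0$.
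\end{proof}

\section{Poincar\'e duality}

In this section, we deduce the general case from Proposition \ref{Pn}.
In the two lemmas, $f\colon X\to S$ is a strict smooth separated morphism of fs log schemes.

\begin{lem}
\label{support}
Let $k\colon Z\to X$ be a morphism such that $i:=fk\colon Z\to S$ is a strict closed immersion of finite presentation.
Then $\fp_f(k_*\cG)$ is an isomorphism for every $\cG\in\sT(Z)$.
\end{lem}
\begin{proof}
Note that $k$ is also a strict closed immersion of finite presentation.
By an \emph{\'etale neighborhood of $Z$ in $X$}, we mean a separated strict \'etale morphism $e\colon V\to X$ with $V\times_XZ\simeq Z$.

Step 1. \emph{The claim holds for $X$ if and only if it holds for such a $V$.}
Let $l\colon Z\to V$ be the lift of $k$.
Passing to right adjoints in the base change formula, we see that $e^*k_*\cG\simeq l_*\cG$ compatibly with the counits, and that $k_*\cG$ vanishes on $X-Z$.
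Nisnevich descent for $V$ and $X-Z$ then shows that
\begin{equation}
\label{excision}
(fe)_\sharp l_*\cG\simeq M_S(V;k_*\cG)\to M_S(X;k_*\cG)=f_\sharp k_*\cG
\end{equation}
is an isomorphism.
The targets of $\fp_{fe}(l_*\cG)$ and $\fp_f(k_*\cG)$ are both $i_*\Sigma^{k^*\Omega_f^1}\cG$.
By \eqref{point}, $\fp_f(k_*\cG)$ is adjoint to
\[
i^*f_\sharp k_*\cG\simeq M_Z(X\times_SZ;k_*\cG)\xrightarrow{\Gys_k}\Sigma^{k^*\Omega_f^1}k^*k_*\cG\xrightarrow{\ad'}\Sigma^{k^*\Omega_f^1}\cG,
\]
and similarly for $V$.
Hence Construction \ref{Gys}(iii) for $V\times_SZ\to X\times_SZ$ shows that $\fp_{fe}(l_*\cG)$ is the composite of \eqref{excision} and $\fp_f(k_*\cG)$.

Step 2. \emph{Reduction to a projective space.}
The claim is Zariski local on $S$, and it is trivial over $S-Z$.
Let $z$ be a point of $Z$.
Choose an open neighborhood $V\subset X$ of $k(z)$ with a strict \'etale $S$-morphism $V\to\A^d_S\subset\P^d_S$.
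Since $i$ is a closed immersion, we have $k(Z)\subset V$ after shrinking $S$ around $i(z)$.

The morphism $Z\to\P^d_S$ is a closed immersion, so $Z':=V\times_{\P^d_S}Z$ is closed in $V$.
Moreover, $Z$ is open and closed in $Z'$, being a section of the separated \'etale morphism $Z'\to Z$.
After removing $Z'-Z$ from $V$, we obtain an \'etale neighborhood of $Z$ in both $X$ and $\P^d_S$.
Now apply Step 1 twice and Proposition \ref{Pn}.
\end{proof}

\begin{lem}
\label{exchange}
Set $P:=\P^n_S$, and consider the cartesian square
\[
\begin{tikzcd}
X\times_SP\ar[r,"p'"]\ar[d,"f'"']&X\ar[d,"f"]
\\
P\ar[r,"p"]&S.
\end{tikzcd}
\]
Let $\cG\in\sT(X\times_SP)$.
If $\fp_{f'}(\cG)$ is an isomorphism, then so is $\fp_f(p_*'\cG)$.
\end{lem}
\begin{proof}
Let $\Ex\colon f_\sharp p_*'\to p_*f_\sharp'$ be the adjoint of $p^*f_\sharp p_*'\simeq f_\sharp'p'^*p_*'\xrightarrow{\ad'}f_\sharp'$.
The square
\[
\begin{tikzcd}[column sep=large]
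f_\sharp p_*'\cG\ar[r,"\fp_f"]\ar[d,"\Ex"']&f_*\Sigma^{\Omega_f^1}p_*'\cG\ar[d,"\simeq"]
\\
p_*f_\sharp'\cG\ar[r,"p_*\fp_{f'}"]&p_*f_*'\Sigma^{\Omega_{f'}^1}\cG
\end{tikzcd}
\]
commutes (compare \cite[Proposition 6.2]{Par}).
Indeed, the two paths are adjoint to $p'^*\epsilon_f(p_*'\cG)$ and $\epsilon_{f'}(p'^*p_*'\cG)$, each followed by the counit $p'^*p_*'\cG\to\cG$, and $\epsilon_f$ commutes with base change.
Hence it suffices to show that $\Ex$ is an isomorphism.

Write $\cG=\Sigma^{\Omega_{p'}^1}\cF$, and consider
\[
\alpha\colon p_\sharp f_\sharp'\cF\simeq f_\sharp p_\sharp'\cF\xrightarrow{f_\sharp\fp_{p'}}f_\sharp p_*'\cG\xrightarrow{\Ex}p_*f_\sharp'\cG.
\]
Its adjoint is $f_\sharp'\epsilon_{p'}(\cF)\colon p^*p_\sharp f_\sharp'\cF\simeq f_\sharp'p'^*p_\sharp'\cF\to f_\sharp'\cG$.
By \eqref{cofiber} and \eqref{down}, this is a cofiber of
\[
M_P(X\times_S(P\times_SP,a);\cF)\to M_P(X\times_SP\times_SP;\cF)\simeq p^*p_\sharp f_\sharp'\cF,
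\]
where $a$ is the diagonal of $P$, the base is the last factor, and $\cF$ is pulled back from the first two factors.
By \eqref{cofiber} and \eqref{up}, $\epsilon_p(f_\sharp'\cF)$ is a cofiber of the same morphism.
Hence $\alpha=p_*\sigma\circ\fp_p(f_\sharp'\cF)$ for some isomorphism $\sigma$.
Since $\fp_p$ and $\fp_{p'}$ are isomorphisms by Proposition \ref{Pn}, so is $\Ex$.
\end{proof}

\begin{thm}
\label{main}
For every strict smooth proper morphism $f\colon X\to S$ of fs log schemes, $\fp_f$ is an isomorphism.
\end{thm}
\begin{proof}
We may assume that $\ul{S}$ is affine.
Let $i\colon Z\to\P^n_S$ be a strict closed immersion of finite presentation, and let $h\colon Z\to X$ be any $S$-morphism.
In the notation of Lemma \ref{exchange}, the graph $k:=(h,i)\colon Z\to X\times_S\P^n_S$ satisfies $f'k=i$ and $p'k=h$.
Lemma \ref{support} for $f'$ shows that $\fp_{f'}(k_*\cG)$ is an isomorphism for every $\cG\in\sT(Z)$.
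By Lemma \ref{exchange},
\begin{equation}
\label{image}
\fp_f(h_*\cG)\text{ is an isomorphism for every }\cG\in\sT(Z).
\end{equation}
If $f$ is projective, we take $Z=X$ and $h=\id$, and the proof is complete.

For proper $f$, we use Chow's lemma in the following form \cite[Corollaire I.5.7.14]{RG}, \cite[Corollary 2.6]{Con}:
if $Y$ is separated of finite type over a noetherian scheme and $U\subset Y$ is a dense quasi-projective open subscheme, then some blow-up of $Y$ with center disjoint from $U$ is quasi-projective.
By noetherian approximation, $\ul{f}$ is a pullback of a proper morphism $X_0\to S_0$ with $S_0$ affine and noetherian.
Apply Chow's lemma to the scheme-theoretic closures of the members of a finite affine cover of $X_0$, and pull back to $S$.
We obtain a finite open cover of $X$ such that each inclusion $U\to X$ factors through some $h\colon Z\to X$ as above.
The same then holds for the intersections of these open subschemes.
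By Zariski descent, every object of $\sT(X)$ is a finite limit of objects of the form $h_*\cG$, so \eqref{image} finishes the proof.
\end{proof}

\end{document}
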